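\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\def\C{\mathbb C}\def\P{\mathbb P}\def\A{\mathbb A}
\def\G{\mathbb G}\def\F{\mathbb F}\def\O{\mathcal O}
\def\W{\mathcal W}\def\m{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}

\title{Singularities of filling secants and a general projection theorem for arbitrary fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the general projection theorems of Gruson--Peskine and Ran to centers of any dimension and fibres of any embedding dimension. The scheme of secants through a general center is smooth at a finite scheme $Z$ if and only if $Z$ is unobstructed. In every case it is bi-Lipschitz equivalent to the Hilbert scheme of points at $Z$, up to a smooth factor and compatibly with contact conditions. The equivalence cannot always be made analytic, or even $C^1$.
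\end{abstract}
\maketitle

Let $\pi:X\to\P^p$, $p\geq n$, be the projection of a smooth $n$-fold $X\subset\P^m$ from a general linear center $\Lambda$. Let $X_k^\Lambda\subset\P^p$ be the locus of fibres of length at least $k$. One expects $X_k^\Lambda$ to have only those singularities that the fibres themselves impose on it. In the so-called nice dimensions this follows from Mather's theorem \cite{mather} that $\pi$ is a stable map. Gruson and Peskine \cite{grp} proved it in all dimensions when $\Lambda$ is a point. Ran \cite[Theorems 4.1, 5.1, 6.1]{ran} extended their theorem to secant rational curves in any ambient space and to curvilinear fibres for any center. He also showed that $X^\Lambda_k$ is smooth of codimension $k(p-n)$ at fibres of length $k$ and embedding dimension at most 2, and later \cite{ran2} that such fibres are limits of reduced ones.

For an arbitrary fibre, the arguments of Beheshti and Eisenbud \cite{be,be2} determine the Zariski tangent space of $X_k^\Lambda$, which is enough to give smoothness when the fibre is unobstructed. But obstructed fibres do occur. At these, first-order information gives neither the dimension of $X_k^\Lambda$ nor its components, and does not decide whether it is smooth.

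We prove three results, with no restriction on the finite schemes involved:

-- Theorem \ref{main} concerns secant flats through a general center in an arbitrary ambient space. Their scheme is smooth at a subscheme $Z\subset X$ \emph{exactly} when the Hilbert scheme $X^{[k]}$ is. Up to a smooth factor the two germs are always bi-Lipschitz equivalent, contact conditions included, with matching branches, multiplicities and tangent cones. For a fibre $Z=\pi^{-1}(y)$ of length $k$ this gives
\[\dim_yX_k^\Lambda=\dim_ZX^{[k]}-(k-1)p,\]
and shows that $Z$ is a limit of reduced fibres of length $k$ if and only if it is smoothable.

-- Theorem \ref{image} treats all the multiple-point loci at once. At every point, $\pi(X)$ together with these loci is bi-Lipschitz equivalent, up to a smooth factor, to the image of a stable map with the same fibre.

-- Theorem \ref{sharp} shows that `bi-Lipschitz' cannot be replaced by `analytic', or by $C^1$. So the literal extension of Ran's curvilinear theorem to all fibres is false. Theorem \ref{main} does prove that extension wherever the singularities of $X^{[k]}$ and of its contact loci have no moduli.

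As a by-product, Ran's smoothness theorem holds without a planarity hypothesis for all smooth $n$-folds if and only if $n\leq17$ (Corollary \ref{range}).

The starting point is an idea of Mather, also basic to \cite{be,be2,ran}: generic smoothness makes the flats through a general center transverse to any \emph{submodule} that contains the tangent space of a fixed stratum. What we add is a submodule that controls the whole singularity:

\smallskip
\noindent\emph{The directions in which $X^{[k]}$ is trivialized at $Z$ by Lipschitz vector fields form an $\O_Z$-module.}
\smallskip

\noindent Mostowski's theorem on Lipschitz stratifications \cite{mos} shows that this module is large enough. For the negative result we use Jelisiejew's form of Murphy's law \cite{jel}.

In \S1 we define the secant schemes and prove the transversality statement. In \S2 we study the module structure on tangent spaces of $X^{[k]}$, and in \S3 Lipschitz vector fields. The three theorems occupy \S\S4--6.

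\emph{Conventions.} We work over $\C$. Varieties are reduced and quasi-projective, and `general' means in a dense Zariski open set. Germs are taken in the classical topology, $T_x$ is the Zariski tangent space, and tangent cones are regarded as sets. A scheme $Z$ of length $k$ in a smooth variety $X$ is \emph{unobstructed} if $X^{[k]}$ is smooth at $Z$, and \emph{smoothable} if it is a limit of reduced subschemes. Both properties depend only on the abstract scheme $Z$.

\section{Secants and centers}
\subsection{Secants}\label{setup}
Let $Y$ be a smooth variety and $X\subset Y$ a smooth locally closed subvariety of pure dimension $n$. Let $\G$ be a smooth irreducible open subset of the Hilbert scheme of $Y$. Its members $L$, called \emph{flats}, are assumed smooth, connected and projective, of codimension $p$, with globally generated normal bundle $N_L$.

Let $\F$ be an irreducible open subset of the flag Hilbert scheme of pairs $\Lambda\subset L$ with $L\in\G$. We assume that each $\Lambda$ is a very ample divisor on $L$ with $H^1(\O_\Lambda(\Lambda))=0$, so that $\F\to\G$ is smooth. Let $B$ be the closure of the set of these \emph{centers} $\Lambda$ in the Hilbert scheme of $Y$, and let $\G_\Lambda\subset\G$ be the fibre of $\F\to B$. Then
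\[T_L\G=H^0(N_L),\qquad T_L\G_\Lambda=H^0(N_L(-\Lambda)),\]
and $\G_\Lambda$ is smooth for general $\Lambda\in B$.

\begin{example}\label{examples}
(a) Linear subspaces $L\subset\P^m$ and hyperplanes $\Lambda\subset L$. Here $\G_\Lambda=\P^p$ is the target of the projection from $\Lambda$.

(b) Smooth rational curves in any $Y$, with $\Lambda$ a point. Curves of given degree through a general point of $Y$ automatically satisfy the hypotheses.

(c) Unobstructed subvarieties $L\simeq\P^a$ of any $Y$ with $N_L$ globally generated, and hyperplanes $\Lambda\subset L$. An extension to flats $L\simeq\P^a$ is suggested in the closing remark of \cite{ran}. One may also take curves of genus $g$ with these two properties, and divisors of degree at least $2g+1$.
\end{example}

The \emph{secant scheme} $\tilde S_k^\Lambda\subset X^{[k]}\times\G_\Lambda$ parametrizes pairs $(Z,L)$ with $Z\subset L\setminus\Lambda$. The intersection $X\cap L$ may be larger than $Z$, even infinite. For a closed subset $W\subset X^{[k]}$, we let $\tilde S^\Lambda_W$ be its preimage in $\tilde S_k^\Lambda$.

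A \emph{chart} at a pair $Z\subset L$ consists of an affine open set $O\subset Y\times\G$ containing $Z\times\{L\}$, generators $h=(h_1,\dots,h_p)$ on $O$ for the ideal of the universal flat, and functions $b_1,\dots,b_k$ on $O$ restricting to a basis of $\O_Z$. For $(Z',L')$ near $(Z,L)$, expand $h|_{Z'\times\{L'\}}$ in this basis. The coefficients define a map $\sigma$ from a neighborhood of $(Z,L)$ in $X^{[k]}\times\G$ to $\C^{kp}\simeq N_L\otimes\O_Z$, and $\sigma=0$ is the condition $Z'\subset L'$. Set
\[N_Z=T_ZX^{[k]}=\Hom(\mathcal I_{Z/X},\O_Z),\]
and let $\rho:N_Z\to N_L\otimes\O_Z$ be the natural $\O_Z$-linear map $v\mapsto v(h)$. Then
\begin{equation}\label{dsigma}
d\sigma(v,w)=w|_Z-\rho(v),\qquad v\in N_Z,\ w\in H^0(N_L).
\end{equation}

\subsection{General centers}
This subsection adapts the argument of \cite{mather}, \cite[\S3]{be}, \cite[\S3]{be2} and \cite[Lemma 5.8]{ran} to our setting.

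\begin{lem}\label{generic}
Let $I\to\F$ be a morphism of varieties and let $\Lambda$ be general. For every $i\in I$ lying over a pair $(\Lambda,L)$, the image of $T_iI$ and the subspace $H^0(N_L(-\Lambda))$ together span $H^0(N_L)$.
\end{lem}
\begin{proof}
Partition $I$ into smooth pieces and apply generic smoothness to each. This shows that $T_iI\to T_\Lambda B$ is onto. Given $w\in H^0(N_L)$, lift it to $T_{(\Lambda,L)}\F$ and subtract a vector coming from $T_iI$ with the same image in $T_\Lambda B$. The difference is tangent to $\G_\Lambda$.
\end{proof}

\begin{lem}\label{span}
Let $Z\subset L\setminus\Lambda$ be finite and let $Q$ be a quotient module of $N_L\otimes\O_Z$. If $H^0(N_L)$ and $H^0(N_L(-\Lambda))$ have the same image in $Q$, then that image is $Q$.
\end{lem}
\begin{proof}
View $H^0(\O_L(\Lambda))$ as a space of functions on $L\setminus\Lambda$. It multiplies $H^0(N_L(-\Lambda))$ into $H^0(N_L)$, so it preserves the common image. By very ampleness it generates the algebra $\O_Z$. Hence the image is a submodule, and it generates $Q$ because $N_L$ is globally generated.
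\end{proof}

\begin{prop}\label{trans}
Let $\Sigma\subset X^{[k]}$ be a locally closed subvariety and let $\Lambda$ be general. Let $(Z,L)\in\tilde S_k^\Lambda$ with $Z\in\Sigma$, and let $M\subset N_Z$ be any submodule containing $T_Z\Sigma$. Then $d\sigma$ is surjective on $M\oplus T_L\G_\Lambda$.
\end{prop}
\begin{proof}
Apply Lemma \ref{generic} to $I=\{(Z,\Lambda,L)\in\Sigma\times\F:Z\subset L\}$. By \eqref{dsigma}, sections of $N_L$ coming from tangent vectors of $I$ map to zero in $Q=(N_L\otimes\O_Z)/\rho(M)$. Now Lemma \ref{span} shows that $H^0(N_L(-\Lambda))\to Q$ is onto.
\end{proof}

\section{Finite schemes}
\subsection{Modular subsets}
We borrow a term of Mather's.
\begin{defn}
A closed subvariety $W\subset X^{[k]}$ is \emph{modular} if $T_ZW$ is an $\O_Z$-submodule of $N_Z$ for all $Z$ in a dense open subset of $W$.
\end{defn}

For a partition $(k.)$ of $k$, let $X^{[k.]}\subset X^{[k]}$ be the closed subvariety of schemes \emph{of type} $(k.)$, that is, with cycle $\sum k_ix_i$ where the $x_i$ may coincide. The partition $(1^k)$ gives $X^{[k]}_{\rm red}$.

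\begin{lem}\label{modular}
Each $X^{[k.]}$ is modular.
\end{lem}
\begin{proof}
Let $Z$ be a smooth point of $W=X^{[k.]}$ near which the multiplicities of the cycle are constant on $W$. Any $v\in T_ZW$ is tangent to a holomorphic arc in $W$. This arc is a flat family $\mathcal Z\subset X\times(\C,0)$ whose support is a disjoint union of sections.

Let $u$ be an invertible holomorphic function near $Z$, and pull $\mathcal Z$ back by the local automorphism
\[(x,t)\mapsto(x,u(x)t).\]
This automorphism is the identity on $t=0$. The new family therefore has special fibre $Z$, and it is flat because $t$ is still a nonzerodivisor. Its support consists of disjoint smooth curves transverse to $t=0$, so it is again an arc in $W$. An equation $f(x,t)$ has become $f(x,u(x)t)$, so the new tangent vector is $uv$. Since $\O_Z$ is spanned by its units, $T_ZW$ is a submodule.
\end{proof}

\subsection{Multiplying vector fields}\label{fields}
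Fix a closed embedding of the scheme $X^{[k]}$ in a smooth variety $P$.

\begin{lem}\label{operator}
Let $a$ be a regular function on an affine neighborhood $X_0\subset X$ of $Z$. Near $Z$ there is an endomorphism $A$ of the bundle $T_P$ which acts on each $N_{Z'}$ as multiplication by $a$, and which preserves the vector fields tangent to the scheme $X^{[k]}$.
\end{lem}
\begin{proof}
Let $\Spec R$ be a neighborhood of $Z$ in $X_0^{[k]}$, with universal ideal $\mathcal I\subset\O(X_0)\otimes R$ and quotient $\mathcal A$. For an $R$-module $K$, the universal property applied to the square-zero extension $R\oplus K$ gives
\[\Hom_R(\Omega_R,K)=\Hom_{\O(X_0)\otimes R}(\mathcal I,\mathcal A\otimes_RK),\]
functorially in $K$. So multiplication by $a$ on the right is induced by an endomorphism of $\Omega_R$. Lift this locally to the locally free sheaf $\Omega_P$ and take the transpose.
\end{proof}

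Let $\W$ be a finite collection of modular subsets. Let $\mathcal E$ be the coherent sheaf of derivations of $\O_{X^{[k]}}$ that preserve the ideal of each $W\in\W$, and let $E_Z\subset N_Z$ be the space of their values at $Z$. By Lemma \ref{operator}, $E_Z$ is a submodule. The sets $H_j=\{Z:\dim E_Z=j\}$ are locally closed subvarieties. We say that $(X^{[k]},\W)$ \emph{has no moduli} at $Z\in H_j$ if $E_Z=T_ZH_j$. This is a pointwise version of K.~Saito's holonomicity \cite{saito}.

\begin{example}\label{curvilinear}
Let $\W$ consist of all the $X^{[k.]}$, and let $Z$ be curvilinear with $r$ points in its support. The nearby schemes with the same multiplicities are isomorphic to $Z$ and form a manifold of dimension $k(n-1)+r$. Its tangent space is spanned by the fields induced from $X$, so it equals $E_Z$. All other nearby schemes are curvilinear with larger $r$. Hence there are no moduli at $Z$.
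\end{example}

\section{Lipschitz vector fields}
\subsection{Trivializations}
An \emph{L-equivalence} is a map of germs of complex manifolds which, in holomorphic coordinates centered at the base points, has the form $\Phi_1+R$, where $\Phi_1$ is a complex linear isomorphism and $R$ has Lipschitz constant $O(\epsilon)$ on the ball of radius $\epsilon$. By the contraction principle it is a bi-Lipschitz homeomorphism, and inverses and composites are of the same kind. An L-equivalence of singular germs is a bijection induced by one of ambient manifolds.

An L-equivalence is differentiable at the base point, so $\Phi_1$ identifies the tangent cones. Like any homeomorphism of analytic germs, it matches the irreducible branches \cite[Lemma A.8]{gl}. It also preserves the multiplicity of each reduced branch. Indeed multiplicity is the density of Hausdorff measure \cite{thie}, and the bi-Lipschitz constants of $\mathrm{id}+\Phi_1^{-1}R$ tend to 1 at the base point.

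Let $\W$ be a finite collection of closed analytic subsets of a complex manifold $P$. A vector field on an open subset of $P$ is \emph{admissible} if it is locally Lipschitz and tangent to every $W\in\W$ at the smooth points of $W$. By continuity it suffices to check tangency at a dense set of smooth points. The values at $x$ of germs of admissible fields form a complex subspace
\[D_x=D_x(\W)\subset T_xP.\]

\begin{lem}\label{flow}
The flow of an admissible field preserves every $W\in\W$. In particular $D_x\subset T_xW$ for $x\in W$.
\end{lem}
\begin{proof}
We may assume $W$ has pure dimension $d$. The flow is unique and is locally Lipschitz jointly in space and time. So the points whose trajectory meets $\mathrm{Sing}\,W$ form a set of Hausdorff dimension less than $2d$, and the remaining points of $W$ are dense in $W$. For such a point, the set of times at which the trajectory lies in $W$ is closed, and it is open by tangency and uniqueness. The assertion follows by continuity.
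\end{proof}

\begin{lem}\label{trivial}
Let $P_0\subset P$ be a submanifold of codimension $r$ through $x$ with $T_xP_0+D_x=T_xP$. Then there is an L-equivalence $(P_0,x)\times(\C^r,0)\to(P,x)$ carrying $(W\cap P_0)\times\C^r$ onto $W$ for all $W\in\W$.
\end{lem}
\begin{proof}
Take coordinates in which $x=0$ and $P_0$ is linear. Choose admissible fields $\xi_1,\dots,\xi_r$ whose values at 0 span a complement of $P_0$. For small $z\in P_0$ and $t\in\C^r$, let $\gamma_{z,t}$ be the trajectory of $\sum t_i\xi_i$ starting at $z$, and set
\[\Phi(z,t)=\gamma_{z,t}(1)=z+\sum t_i\xi_i(0)+\sum t_i\int_0^1\bigl(\xi_i(\gamma_{z,t}(s))-\xi_i(0)\bigr)\,ds.\]
By Gronwall's inequality $\gamma_{z,t}(s)$ is Lipschitz in $(z,t)$, uniformly in $s$. So each term of the last sum is a product of two Lipschitz functions vanishing at the origin, and $\Phi$ is an L-equivalence. By Lemma \ref{flow}, $\Phi(z,t)\in W$ if and only if $z\in W$.
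\end{proof}

\subsection{Existence}
We use the following form of Mostowski's theorem \cite{mos} (for the extension of vector fields see also \cite[Proposition 1.5]{par}).

\smallskip
\noindent\emph{Every complex analytic germ in affine space has a representative $V$ with a filtration $V=V^d\supset\dots\supset V^{-1}=\emptyset$ by closed analytic subsets, such that each stratum $V^j\setminus V^{j-1}$ is smooth, and every tangent vector to a stratum extends to a Lipschitz vector field on $V$ tangent to all the strata.}
\smallskip

We need an algebraic version, which follows by passing to cones.

\begin{prop}\label{strata}
Let $\W$ be a finite collection of closed subvarieties of a smooth variety $P$. Then $P$ is a finite union of smooth locally closed subvarieties $\Sigma$ such that $T_x\Sigma\subset D_x(\W)$ for all $x\in\Sigma$.
\end{prop}
\begin{proof}
Embed $P$ in $\P^N$, take closures and add $\bar P$ to $\W$. This reduces us to $P=\P^N$. By Noetherian induction it is enough to prove $T_x\Sigma\subset D_x$ at a general point of any given irreducible $\Sigma\subset\P^N$.

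Write $\W=\{W_1,\dots,W_r\}$, denote affine cones by a hat, and let $e_i$ be the standard basis of $\C^r$. Apply Mostowski's theorem to the germ at 0 of
\[V=(\C^{N+1}\times0)\cup\bigcup_i(\hat W_i\times\C e_i)\subset\C^{N+1}\times\C^r.\]
Let $\xi$ be a Lipschitz field tangent to the strata and $\xi'$ its component in $\C^{N+1}$. If $z$ is a smooth point of $\hat W_i$, then $\xi'(z,te_i)\in T_z\hat W_i$ for small $t\ne0$, hence also for $t=0$. Thus $\xi'(\,\cdot\,,0)$ is admissible for the $\hat W_i$.

Let $j$ be minimal such that $V^j$ contains the germ of $\hat\Sigma=\hat\Sigma\times0$. Choose a holomorphic germ $f$ vanishing on $V^{j-1}$ but not on $\hat\Sigma$. Some homogeneous component $f_\nu$ of $f$ does not vanish on $\hat\Sigma$. Let $x$ be a smooth point of $\Sigma$ with $f_\nu(x)\ne0$. Every small nonzero $\hat x$ over $x$ has $f(\hat x)\ne0$, so near $\hat x$ the cone $\hat\Sigma$ lies in the stratum $V^j\setminus V^{j-1}$. Hence each vector of $T_{\hat x}\hat\Sigma$ is the value of an admissible field on $\C^{N+1}$ near $\hat x$. Restrict that field to an affine hyperplane through $\hat x$ missing 0, and project it to $\P^N$. This gives $T_x\Sigma\subset D_x$.
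\end{proof}

\section{Secant flat Theorem}
\begin{thm}\label{main}
Let $X,Y,\G,\F$ be as in \S\ref{setup}. Let $\W$ be a finite collection of modular subsets of $X^{[k]}$ that includes $X^{[k]}_{\rm red}$, for instance the collection of all $X^{[k.]}$. Let $\Lambda$ be a general center, $g=\dim\G_\Lambda$, and $(Z,L)$ an arbitrary point of $\tilde S_k^\Lambda$. Then:

(i) there is an L-equivalence
\[(\tilde S_k^\Lambda,(Z,L))\times(\C^{kp},0)\longrightarrow(X^{[k]},Z)\times(\C^g,0)\]
carrying $\tilde S_W^\Lambda\times\C^{kp}$ onto $W\times\C^g$ for every $W\in\W$;

(ii) we have
\[\dim_{(Z,L)}\tilde S_k^\Lambda=\dim_ZX^{[k]}+g-kp,\qquad \dim T_{(Z,L)}\tilde S_k^\Lambda=\dim N_Z+g-kp,\]
and the scheme $\tilde S_k^\Lambda$ is smooth at $(Z,L)$ if and only if $Z$ is unobstructed;

(iii) if $(X^{[k]},\W)$ has no moduli at $Z$, then the map in (i) can be chosen to be an isomorphism of possibly nonreduced analytic spaces.
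\end{thm}

\begin{rem}
By Example \ref{curvilinear}, part (iii) recovers, for algebraic $X$ and $Y$, the description of singularities in \cite[Theorems 4.1(i), 6.1]{ran}. Locally planar schemes are unobstructed and smoothable by Fogarty's theorem \cite{fogarty}, so (ii) contains \cite[Theorem 5.1]{ran}. When there are moduli, (i) concerns the underlying sets, and our only assertion about the scheme structure is (ii).
\end{rem}

\begin{cor}\label{smoothable}
The point $(Z,L)$ is a limit in $\tilde S_k^\Lambda$ of pairs $(Z',L')$ with $Z'$ reduced if and only if $Z$ is smoothable. In that case $k(p-n)\leq g$.
\end{cor}
\begin{proof}[Proof of Corollary]
The nonreduced schemes form the subset $X^{[2,1,\dots,1]}$, which is respected by the homeomorphism in (i). At a pair with $Z'$ reduced, (ii) gives $kn+g-kp\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem]
Embed $X^{[k]}$ in $P$ as in \S\ref{fields}. By Lemma \ref{flow}, $D_Z=D_Z(\W)$ lies in $N_Z$. An endomorphism $A$ as in Lemma \ref{operator} is holomorphic, so it takes Lipschitz fields to Lipschitz fields. By modularity it preserves the tangent spaces of each $W\in\W$ at a dense set of points. Therefore it preserves admissible fields, and $D_Z$ is a submodule of $N_Z$.

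Intersect the subvarieties of Proposition \ref{strata} with the sets $H_j$. This covers $X^{[k]}$ by finitely many subvarieties $\Sigma$, and we take $\Lambda$ general for each of them in the sense of Proposition \ref{trans}. If $Z\in\Sigma$, then $T_Z\Sigma\subset D_Z$. Hence
\begin{equation}\label{onto}
d\sigma(D_Z\oplus T_L\G_\Lambda)=\C^{kp}.
\end{equation}

Extend $\sigma$ to a neighborhood of $(Z,L)$ in $P\times\G_\Lambda$. By \eqref{onto}, its zero locus $P_0$ is a submanifold of codimension $kp$ satisfying the hypothesis of Lemma \ref{trivial} for the sets $W\times\G_\Lambda$. It meets $W\times\G_\Lambda$ in $\tilde S^\Lambda_W$. This proves (i), and with it the first formula in (ii). The second formula follows from \eqref{onto}, since the tangent space is the kernel of $d\sigma$ on $N_Z\oplus T_L\G_\Lambda$. Comparing the two formulas gives the criterion for smoothness.

In case (iii) we have $T_Z\Sigma\subset T_ZH_j=E_Z$. As $E_Z$ is a submodule, \eqref{onto} holds with $E_Z$ in place of $D_Z$. So in the proof of Lemma \ref{trivial} we may take holomorphic fields $\xi_i$ preserving the ideals of $X^{[k]}\times\G_\Lambda$ and of all $W\times\G_\Lambda$. The flow of $\sum t_i\xi_i$ is then holomorphic in all variables and preserves these ideals. Hence $\Phi$ is the required isomorphism.
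\end{proof}

\section{Arbitrary fibres}
\subsection{Statement}
Let $X\subset\P^m$ be an irreducible closed subvariety of dimension $n$, and let $\pi:X\to\P^p$, $n\leq p<m$, be the projection from a general center $\Lambda$. We apply \S4 to the smooth locus of $X$, in the setting of Example \ref{examples}(a). Let $Z=\pi^{-1}(y)$ be a fibre of length $k\geq1$ that misses $\mathrm{Sing}\,X$. Over a neighborhood of $y$ the map $\tilde S_k^\Lambda\to\P^p$ is proper, and its fibre over $y$ is one reduced point. So near $y$ it is a closed embedding, and this gives $X_k^\Lambda$ its usual scheme structure. Since $g=p$, we obtain the following.

\begin{cor}\label{projection}
For every such fibre:

(i) $(X_k^\Lambda,y)$ and $(X^{[k]},Z)$, with their loci of given type, are L-equivalent up to smooth factors, and $\dim_yX_k^\Lambda=\dim_ZX^{[k]}-(k-1)p$;

(ii) $X_k^\Lambda$ is smooth at $y$ if and only if $Z$ is unobstructed;

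(iii) $Z$ is a limit of reduced fibres of length $k$ if and only if it is smoothable;

(iv) if $p>n$, every smoothable subscheme of $Z$ has length at most $p/(p-n)$.\qed
\end{cor}

To describe the loci $X_d^\Lambda$ with $d<k$ near $y$, we return to the setting of \S\ref{setup}. For a partition $(d.)$ of any weight, let $S^\Lambda_{(d.)}\subset\G_\Lambda$ be the set of flats whose intersection with $X$ contains a subscheme of type $(d.)$. For a projection, $S^\Lambda_{(1)}=\pi(X)$ and $S^\Lambda_{(1^d)}=X_d^\Lambda$.

Suppose $Z=X\cap L$ has finite length $k$. Given a chart at $(Z,L)$, put
\[\tilde h=h+\sum_{j=1}^ku_jb_j,\qquad u=(u_1,\dots,u_k)\in U=(\C^p)^k.\]
For $q\in\G\times U$ near $q_0=(L,0)$, let $Z_q$ be the zero scheme of $\tilde h(\,\cdot\,,q)$ in a small neighborhood of $Z$ in $X$. Let $\Delta_{(d.)}\subset(U,0)$ be the germ of those $u$ for which $Z_{(L,u)}$ contains a subscheme of type $(d.)$. Thus the $\Delta_{(d.)}$ are the multiple-point loci of a versal deformation of $p$ equations for $Z$, or equivalently of a stable map with fibre $Z$. By Mather's classification of stable germs \cite{mather4} they depend, up to isomorphism and a smooth factor, only on the algebra $\O_Z$ and on $p-n$.

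\begin{thm}\label{image}
Fix $k\geq1$ and let $\Lambda$ be general. Let $L\in\G_\Lambda$ be any flat such that $X$ is closed near $L$, and $Z=X\cap L$ has length $k$ and misses $\Lambda$. Then up to smooth factors there is an L-equivalence between $(\G_\Lambda,L)$ and $(U,0)$ that matches $S^\Lambda_{(d.)}$ with $\Delta_{(d.)}$ for all partitions $(d.)$ simultaneously.
\end{thm}

\subsection{Proof of Theorem \ref{image}}
Each chart serves for a Zariski open set of pairs $(Z,L)$, so finitely many charts suffice and we may fix one. Only partitions of weight at most $k$ matter. Put $P=\G\times U$. Let $\tilde\Gamma_{(d.)}\subset X^{[d.]}\times P$ be the variety of triples $(Z',L',u)$ such that $Z'\times\{L'\}\subset O$ and $\tilde h(\,\cdot\,,L',u)$ vanishes on $Z'$. Let $\W'$ consist of the closures of the images in $P$ of the irreducible components of all the $\tilde\Gamma_{(d.)}$.

Near $q_0$ the schemes $Z_q$ are the fibres of a finite analytic map $\phi:\mathcal Z\to(P,q_0)$, and the $b_j$ span each $\O_{Z_q}$. The condition $Z'\subset Z_q$ defines a classical open subset of $\tilde\Gamma_{(d.)}$, proper over $(P,q_0)$. Its image $\Gamma_{(d.)}$ is an analytic germ, and
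\[\Gamma_{(d.)}\cap(\G_\Lambda\times0)=S^\Lambda_{(d.)},\qquad\Gamma_{(d.)}\cap(\{L\}\times U)=\Delta_{(d.)}.\]
Let $D=D_{q_0}(\{\Gamma_{(d.)}\})$. By Lemma \ref{trivial} it suffices to prove
\begin{equation}\label{two}
D+T_L\G_\Lambda=T_{q_0}P=D+U.
\end{equation}

Each branch of $\Gamma_{(d.)}$ is the image of a full-dimensional analytic piece of a component of $\tilde\Gamma_{(d.)}$. The projection has the same generic rank on the piece as on the component. So the branch is also a branch of a member of $\W'$, and $D_{q_0}(\W')\subset D$. Apply Proposition \ref{strata} to $\W'$, and then Lemma \ref{generic} to the preimages in $\F$ of the sets $\Sigma\cap(\G\times0)$. For general $\Lambda$ this yields
\begin{equation}\label{fill}
H^0(N_L)\subset D+H^0(N_L(-\Lambda)).
\end{equation}

Next consider the map of coherent sheaves
\[\kappa:T_P\to\phi_*\O_{\mathcal Z}^{\,p},\qquad w\mapsto\partial_w\tilde h,\]
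with fibres $\kappa_q:T_qP\to\O_{Z_q}^{\,p}$. Each $\kappa_q$ is already surjective on $U$. For the same reason, the open part of $\tilde\Gamma_{(d.)}$ considered above is open in an affine bundle over an open subset of $X^{[d.]}\times\G$. At a dense set of its points $(Z',q)$ it is therefore smooth, with tangent space
\[\{(v,w):v\in T_{Z'}X^{[d.]},\ \kappa_q(w)|_{Z'}=v(\tilde h(\,\cdot\,,q))\},\]
where $T_{Z'}X^{[d.]}$ is a submodule by Lemma \ref{modular}. For a dense set of smooth points $q$ of $\Gamma_{(d.)}$, the space $T_q\Gamma_{(d.)}$ is the projection of such a tangent space. Hence it is the preimage under $\kappa_q$ of a submodule of $\O_{Z_q}^{\,p}$.

This has two consequences. First, sections of $\ker\kappa$ are admissible. Since $\kappa$ is onto, their values at $q_0$ fill $\ker\kappa_{q_0}$, and so $\ker\kappa_{q_0}\subset D$. This gives the second equality in \eqref{two}. Second, if $a$ is a function on $X$ near $Z$, we can choose an endomorphism $A$ of $T_P$ near $q_0$ with $\kappa A=a\kappa$, and $A$ preserves admissible fields. So $\kappa_{q_0}(D)$ is a submodule, and $Q=T_{q_0}P/D$ is a quotient module of $\O_Z^{\,p}=N_L\otimes\O_Z$. On $H^0(N_L)$ the map $\kappa_{q_0}$ is restriction to $Z$. Now \eqref{fill} and Lemma \ref{span} give the first equality in \eqref{two}.\qed

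\section{Sharpness}
Call two germs \emph{$C^1$-equivalent} if there are mutually inverse maps between their underlying sets that extend to $C^1$ maps of ambient manifolds. Isomorphic analytic germs are $C^1$-equivalent.

\begin{thm}\label{sharp}
There are a Veronese variety $X$ and integers $k$ and $p>\dim X$ with the following property. The general projection $X\to\P^p$ has a fibre $Z=\pi^{-1}(y)$ of length $k$ such that $(X_k^\Lambda,y)\times(\C^a,0)$ and $(X^{[k]},Z)\times(\C^b,0)$ are not $C^1$-equivalent for any $a,b$.
\end{thm}

The proof rests on two lemmas. The first produces fibres in a prescribed family.

\begin{lem}\label{realize}
Let $\Sigma_0\subset(\A^d)^{[k]}$ be a smooth locally closed subvariety of dimension $s$. Let $f=(f_1,\dots,f_q)$, $q>d$, generate the ideal of some $Z_0\in\Sigma_0$. Assume that
\[T_{Z_0}\Sigma_0\to(\O_{Z_0}/\C)^q,\qquad v\mapsto v(f),\]
is injective. Let $n\geq d+q(k-1)-s$ and $p=n+q-d$. Then for $\delta\gg0$ the general projection to $\P^p$ of the $\delta$-uple embedding of $\P^n$ has a fibre in $\A^n$ which the coordinate projection $\A^n\to\A^d$ maps isomorphically onto a member of $\Sigma_0$.
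\end{lem}
\begin{proof}
The subschemes of $\A^n$ that project isomorphically to their images form an open subset of $(\A^n)^{[k]}$, which is a vector bundle of rank $k(n-d)$ over $(\A^d)^{[k]}$. Let $\Sigma$ be the part over $\Sigma_0$. Choose $q$-tuples of polynomials $G_1,\dots,G_{n-d}$ spanning the cokernel of the given injection, and define
\[F:\A^d\times\A^{n-d}\to\A^p,\qquad F(x,u)=\Bigl(f(x)+\sum u_lG_l(x),\ u\Bigr).\]
Its fibre over 0 is $Z=Z_0\times0$. A vector $(v,\eta)\in T_Z\Sigma=T_{Z_0}\Sigma_0\oplus\O_Z^{\,n-d}$ takes on $F$ the value $(v(f)+\sum\eta_lG_l,\eta)$. Together with the constants, these values span $\O_Z^{\,p}$. So the $kp$ equations $(F-y)|_{Z'}=0$ in $(Z',y)\in\Sigma\times\A^p$ have independent differentials at $(Z,0)$. This depends only on $F$ modulo $\mathcal I_Z^2$.

Take $F_0=x_0^\delta$, and let $F_1,\dots,F_p$ be general forms of degree $\delta$ subject to $(F_i/F_0)\equiv F \bmod\mathcal I_Z^2$. As $p>n$ and $\delta\gg0$, the forms $F_1,\dots,F_p$ have no common zero outside $Z$. Thus $(F_0:\dots:F_p)$ is a finite morphism with $Z$ as a fibre. By the implicit function theorem, every nearby tuple of forms has a fibre containing some $Z'\in\Sigma$ near $Z$. By semicontinuity of length this fibre equals $Z'$. Having a fibre in $\Sigma$ is a constructible condition, so it holds for the general tuple.
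\end{proof}

The second lemma produces moduli. An isomorphism of cones means one induced by a complex linear isomorphism of their spans. Linear factors cancel, as one sees by dividing a cone by the largest linear space of translations preserving it.

\begin{lem}\label{moduli}
For some $k\geq2$ there is a smooth irreducible locally closed subvariety $\Sigma_0$ of $H=(\A^{16})^{[k]}$ such that, for each $Z\in\Sigma_0$, the constructible set $R_Z$ of points of $H$ with tangent cone isomorphic to that at $Z$ has dimension less than $\dim\Sigma_0$.
\end{lem}
\begin{proof}
Jelisiejew's main theorem \cite{jel} states that every pointed scheme of finite type over $\mathbb Z$ is smoothly equivalent to a retract of a pointed open subscheme of $\coprod_k(\A^{16}_{\mathbb Z})^{[k]}$. Apply it to the hypersurface $xy(x-y)(x-ty)=0$ at the generic point of the $t$-axis, and pass to $\C$. The retract then has uncountably many tangent cones up to isomorphism, distinguished by a cross-ratio. Each has the form $e(C)$, where $C$ is a tangent cone of the Hilbert scheme and $e$ is a linear idempotent with $e(C)\subset C$.

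A fixed cone $C$ has only countably many such retracts up to isomorphism. Indeed, if $e'$ is close to $e$, then $e'$ and $e$ induce linear isomorphisms between the images of $e$ and $e'$, mapping $e(C)$ and $e'(C)$ into each other. A linear automorphism that maps an algebraic set into itself maps it onto itself. So $e(C)\simeq e'(C)$, and the isomorphism class is locally constant in $e$. Consequently some single $H=(\A^{16})^{[k]}$ has infinitely many classes $R_Z$.

The tangent cones of $H$ form a constructible family. By Chevalley's theorem the relation $Z'\in R_Z$ is constructible, and so are the sets $K_j=\{Z:\dim R_Z=j\}$. If $\dim K_j\leq j$, then $K_j$ contains only finitely many classes. Hence $\dim K_j>j$ for some $j$, and we take $\Sigma_0\subset K_j$ of dimension greater than $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\Sigma_0$ as in Lemma \ref{moduli}, and put $d=16$, $s=\dim\Sigma_0$. Choose generators $f_i$ of the ideal of some $Z_0\in\Sigma_0$, and add all products $x_lf_i$ to the list. If $v(f_i)$ and all $v(x_lf_i)=x_lv(f_i)$ are constant on $Z_0$, then $v(f_i)=0$, because some $x_l$ is not constant on $Z_0$. So Lemma \ref{realize} applies. Take $n=d+q(k-1)-s$, which gives
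\[(k-1)p=s+k(n-d).\]
Let $Z=\pi^{-1}(y)$ be the resulting fibre of a general projection and $Z_1\in\Sigma_0$ its image.

Suppose there is a $C^1$-equivalence $\Psi$ as in the statement. By Corollary \ref{projection}(i), $a=b+(k-1)p$. As $(X^{[k]},Z)\simeq(H,Z_1)\times\C^{k(n-d)}$, we may write
\[\Psi:(X_k^\Lambda,y)\times\C^a\to(H,Z_1)\times\C^{a-s}.\]
We claim that the tangent cones $C_t$ of the target at the points $\Psi(y,t)$ are all isomorphic for small $t$. Granting this, $\Psi$ embeds a ball of $\C^a$ in $R_{Z_1}\times\C^{a-s}$. That set has dimension less than $a$, which is a contradiction.

To prove the claim, note that the tangent cone $C$ of the source at $(y,t)$ does not depend on $t$. Let $V$ be its span, and let $G\subset GL_{\mathbb R}(V)$ be the closed subgroup preserving $C$. The derivative of $\Psi$ gives real linear isomorphisms $\psi_t$ from $V$ to the span of $C_t$, continuous in $t$, with $\psi_t(C)=C_t$. The complex structures $J_t=\psi_t^{-1}\circ\sqrt{-1}\circ\psi_t$ lie in $G$. For small $t$ the element $-J_tJ_0$ is near the identity, and conjugation by $J_0$ inverts it. The same holds for
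\[r_t=\exp\bigl(\tfrac12\log(-J_tJ_0)\bigr)\in G.\]
Therefore $r_tJ_0r_t^{-1}=r_t^2J_0=J_t$. It follows that $\psi_tr_t\psi_0^{-1}$ is a complex linear isomorphism $C_0\to C_t$.
\end{proof}

Finally, we determine the dimensions in which the planarity hypothesis of \cite[Theorem 5.1]{ran} can simply be dropped. The positive half relies on the work of Beheshti and Eisenbud.

\begin{cor}\label{range}
Consider the assertion that, for a general projection $X\to\P^p$ of any smooth projective $n$-fold, every nonempty $X_k^\Lambda\setminus X_{k+1}^\Lambda$ is smooth of codimension $k(p-n)$. It holds for all $p\geq n$ if and only if $n\leq17$. It holds for $p=n+1$ if and only if $n\leq19$.
\end{cor}
\begin{proof}
Finite schemes in the linkage class of a complete intersection (licci schemes) are unobstructed and smoothable. They include the local schemes of embedding dimension at most 2, and those in three variables that are Gorenstein or defined by four equations. For these facts see \cite[\S4]{be}. By Corollary \ref{projection}, the positive statements follow once all fibres are locally licci.

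Put $e=p-n$. At a point of embedding dimension $d$, a fibre is defined by an ideal $I\subset\m^2$ with $d+e$ generators in $d$ variables. This settles $e=0$. For $e>0$, a fixed scheme $Z_0$ of length $\ell$ can lie in a fibre of the general projection only if
\begin{equation}\label{bound}
n\geq e(\ell-1)+\dim\Der(\O_{Z_0}),
\end{equation}
by \cite[Theorem 1.1]{be2}. The ideal $\m^2$ gives Mather's bound $n\geq d(d+e)$. In the stated ranges, only the case $d=3$, $e=2$, $n\leq17$ remains.

In that case let $V\neq0$ be the space of conics annihilated by the quadratic parts of the elements of $I$. A subspace of $V$ of dimension $r$ defines a subscheme with Hilbert function $(1,3,r)$. If the $GL_3$-orbit of the subspace has dimension $o$, this scheme has $3r+9-o$ independent derivations. For $r\leq2$ there are finitely many orbits, and \eqref{bound} gives $o\geq5r-2$. So $V$ contains no double line, and every pencil in $V$ lies in the open orbit. The other pencils form a hypersurface in the Grassmannian, so every net contains one. Hence $\dim V\leq2$, and in suitable coordinates the quadratic parts generate one of
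\[(xy,xz,yz,x^2-y^2,x^2-z^2),\quad(x^2,y^2,z^2,xz,yz),\quad(x^2,y^2,z^2,xy+yz+zx).\]
Each of these contains $\m^3$, hence equals $I$ by Nakayama's lemma. The first is Gorenstein. The second is linked by $(x^2,y^2,z^2)$ to the planar ideal $(z,x^2,xy,y^2)$. The third has four generators. So $I$ is licci.

For the converse we apply Lemma \ref{realize} twice. In both cases tangent vectors to $\Sigma_0$ send the generators into $\m$, so the injectivity hypothesis holds.

First let $\Sigma_0$ consist of the translates of $\Spec\C[x,y,z]/\m^2$, so that $(d,k,q,s)=(3,4,6,3)$. This scheme is obstructed, since $(\A^3)^{[4]}$ has dimension 12 and the tangent space has dimension 18. It occurs as a fibre for all $n\geq18$ with $p=n+3$, and $X_4^\Lambda$ is singular there by Corollary \ref{projection}(ii).

Next let $\Sigma_0$ consist of the translates of schemes defined by five general quadratic forms in four variables. These forms generate $\m^3$, as the example $x_1^2,\dots,x_4^2,\sum_{i<j}x_ix_j$ shows. So $(d,k,q,s)=(4,10,5,29)$, and such a fibre $Z$ occurs for all $n\geq20$ with $p=n+1$. The cubics have dimension $20=5\cdot4$, so the forms have no linear syzygy. A normal vector in $\A^4$ may therefore send them to arbitrary elements of the maximal ideal, which gives 45 independent vectors. Thus $\dim N_Z\geq10n+5$. By Theorem \ref{main}(ii) the tangent space of $X_{10}^\Lambda$ has codimension at most 5, whereas the assertion requires 10.
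\end{proof}

\end{document}
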